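\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbf R}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\I{\mathbf 1}
\def\dimh{\dim_{\rm H}}
\def\dimma{\dim_{\rm MA}}
\def\cD{\mathscr D}
\def\cC{\mathscr C}
\def\cP{\mathscr P}
\def\cI{\mathscr I}
\def\cR{\mathscr R}
\def\eps{\varepsilon}
\def\lq{\preccurlyeq}

\begin{document}

\title[Uniform dimension and dimension profiles]{Uniform Hausdorff Dimension,\\
Dimension Profiles, and\\ Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaufman (1969) proved that planar Brownian motion doubles the Hausdorff
dimension of all time sets at once. On the line this is false. Balka and
Peres (2017) studied the sets $D$ on whose subsets the corresponding
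statement holds for fractional Brownian motion. They found a sufficient
condition, and left the characterization open.

We solve this problem for analytic sets $D\subseteq\R^N$. Let $X$ be
fractional Brownian motion in $\R^d$ with index $H$. Then almost surely
$\dimh X(A)=\dimh A/H$ for all $A\subseteq D$ if and only if $D$ is the union
of a set of Hausdorff dimension zero and a set of modified Assouad dimension
at most $Hd$. We also compute, for every analytic $D$, the infimum of
$\dimh X(A)$ over all $A\subseteq D$ of dimension greater than $t$. It is
given by a new dimension profile.
\end{abstract}

\section{Introduction}

The Hausdorff dimension of Brownian images has been studied since the work of
McKean (1955). More generally, let $X:\R^N\to\R^d$ be fractional Brownian
motion with index $H\in(0,1)$. Its coordinates are independent centered
Gaussian fields with $X_i(0)=0$ and $\E|X_i(x)-X_i(y)|^2=|x-y|^{2H}$. For each
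Borel set $A$ one has $\dimh X(A)=\min(d,\dimh A/H)$ almost surely; see Kahane
(1985, Chapter 18).

The null set in this formula may depend on $A$. Kaufman (1969) removed the
dependence for planar Brownian motion, and Monrad and Pitt (1987) removed it
whenever $N\le Hd$. When $N>Hd$ it cannot be removed, because $X$ has level
sets of positive dimension. One is led to ask for which nonrandom sets
$D\subseteq\R^N$ the map $f=X$ almost surely satisfies
\begin{equation}\label{eq:U}
 \dimh f(A)=\frac1H\,\dimh A\qquad\text{for all }A\subseteq D .
\end{equation}

Balka and Peres (2017) investigated this question and introduced for the
purpose the \emph{modified Assouad dimension} $\dimma$, which is recalled in
Section \ref{sec:2}. For $N=d=1$ they proved that $\dimma D\le H$ implies
\eqref{eq:U}, and that for analytic $D$ this condition is equivalent to the
packing dimension analogue of \eqref{eq:U}. The condition is not necessary for
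\eqref{eq:U} itself. They characterized \eqref{eq:U} for self-similar sets and
for sets defined by digit restrictions, and left the general case as an open
problem. We are not aware of a later solution.

Our main result gives the characterization for all analytic sets and all $N$,
$d$ and $H$. Call $f:\R^N\to\R^d$ \emph{$H$-regular} if it is locally H\"older
continuous of every order less than $H$. Almost every path of $X$ is
$H$-regular. Let $\cP(D)$ be the set of Borel probability measures of bounded
support that vanish off $D$, and let $\cP_a(D)$ consist of those with finite
energy $I_a(\mu):=\iint|x-y|^{-a}\mu(dx)\,\mu(dy)$. With
$\psi_s(x):=\min(1,|x|^{-s})$, put
\begin{equation}\label{eq:F}
 F^\mu_{s,a}(x,r):=\int\psi_s\Big(\frac{x-y}r\Big)\frac{\mu(dy)}{|x-y|^a},
 \qquad F_s^\mu:=F^\mu_{s,0}.
\end{equation}

\begin{theorem}\label{th:main}
For an analytic set $D\subseteq\R^N$ the following are equivalent.
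\begin{enumerate}
\item[(i)] Almost surely, \eqref{eq:U} holds for $f=X$.
\item[(ii)] \eqref{eq:U} holds for at least one $H$-regular map $f$.
\item[(iii)] $D=D_0\cup D_1$, where $\dimh D_0=0$ and $\dimma D_1\le Hd$.
\item[(iv)] For all $a>0$ and $\mu\in\cP_a(D)$,
\[
 \lim_{r\downarrow0}\frac1{\log r}\,
 \log\frac{F^\mu_{Hd}(x,r)}{\mu(B(x,r))}=0\qquad\text{for $\mu$-a.e.\ }x.
\]
\end{enumerate}
If they fail, then for every $H$-regular $f$ there is a compact set
$A\subseteq D$ with $\dimh f(A)<\dimh A/H$.
\end{theorem}

The implication (iii)$\Rightarrow$(i) is essentially the theorem of Balka and
Peres. The converse is new, and settles their problem.

When \eqref{eq:U} fails, we can say exactly how much dimension can be lost.
For $t\ge0$, let $\Delta_s(t;D)$ be the infimum of all $v>0$ for which there
exist $a>t$ and $\mu\in\cP_a(D)$ with
\begin{equation}\label{eq:Delta}
 \liminf_{r\downarrow0}\ r^v\,\frac{F^\mu_{s,a}(x,r)}{F^\mu_s(x,r)}=0
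 \qquad\text{for $\mu$-a.e.\ }x .
\end{equation}
Here and below $\inf\varnothing:=\infty$.

\begin{theorem}\label{th:fBM}
Let $D\subseteq\R^N$ be analytic. Almost surely, for all $t\ge0$,
\begin{equation}\label{eq:formula}
 \inf\big\{\dimh X(A):\ A\subseteq D,\ \dimh A>t\big\}
 =\frac1H\,\Delta_{Hd}(t;D).
\end{equation}
\end{theorem}

The potential $F_s^\mu$ is due to Falconer and Howroyd (1997), who used it to
define packing dimension profiles. Xiao (1997) showed that these profiles give
the packing dimension of $X(A)$. Khoshnevisan and Xiao (2008) then identified
them with the profiles of Howroyd (2001), which come from countable
decompositions. Their argument rests on the fact that $\psi_{Hd}((x-y)/r)$
controls the probability that $X(x)$ and $X(y)$ are within $r^H$ of each
other. Later work on profiles, such as Falconer, Fraser and Shmerkin (2021)
and Angelini (2026), likewise concerns the image of a set fixed in advance.

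We apply the same fact to sets that depend on the path. Roughly speaking,
$F^\mu_{Hd}(x,r)$ is the mass of the fiber of $X$ through $x$ at resolution
$r^H$, and $F^\mu_{Hd,a}(x,r)$ is the $a$-potential of that fiber. Their ratio
tells how many fibers are needed to carry a measure of bounded $a$-energy.

Section \ref{sec:2} collects definitions and elementary estimates. Theorem
\ref{th:fBM} is proved in Section \ref{sec:3}. Section \ref{sec:4} passes from
measures to decompositions of $D$ and completes the proof of Theorem
\ref{th:main}.

From now on $s:=Hd$. Balls are closed, and $K$ stands for a constant in
$(0,\infty)$ that may change at each appearance.

\section{Dimension Profiles}\label{sec:2}

\subsection{Dyadic Cubes}
For $n\ge0$, let $\cD_n$ be the family of half-open dyadic cubes $Q\subset\R^N$
of side $\ell(Q)=2^{-n}$. We call $n$ the level of $Q$, and write $Q_n(x)$ for
the cube of level $n$ that contains $x$.

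For nonnegative quantities indexed by $n$, and possibly by further indices, we
write $\alpha\lq\beta$ if for every $\eta>0$ there is a constant $C$ with
$\alpha\le C2^{\eta n}\beta$. The constant may depend on the point, the
measure and the map under consideration, but not on the indices.

\begin{lemma}\label{lem:BC}
Let $g_{n,j}$, $0\le j\le n$, be nonnegative measurable functions on a
probability space. If $\int g_{n,j}\lq1$, then $g_{n,j}\lq1$ almost
everywhere.
\end{lemma}

\begin{proof}
For each rational $\eta>0$ the function $\sum_{n,j}2^{-\eta n}g_{n,j}$ is
integrable, and so is finite almost everywhere.
\end{proof}

We use Frostman's lemma for analytic sets (Bishop and Peres, 2017, Appendix
B): if $E$ is analytic and $\dimh E>b>0$, then some compact subset of $E$
carries a probability measure $\nu$ with $\nu(Q)\le K\ell(Q)^b$ for all dyadic
$Q$. Such a measure has finite $a$-energy for $a<b$.

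For compact $T$, put $\mathrm{Cap}_a(T):=\sup\{1/I_a(\nu):\nu\in\cP(T)\}$.
This capacity is continuous along decreasing sequences of compact sets. A
measure of finite $a$-energy vanishes on Borel sets of dimension less than
$a$.

\subsection{The Modified Assouad Dimension of Balka and Peres}
Let $N_n(E)$ be the number of cubes of $\cD_n$ that meet $E$. For
$\theta\in(0,1)$, let $\dim^\theta_{\rm A}E$ be the infimum of those $\gamma$
for which there is a constant $C$ with
\[
 N_n(E\cap P)\le C2^{\gamma(n-k)}\qquad\text{whenever }P\in\cD_k,\ k\le\theta n.
\]
Using balls in place of cubes gives the same number. The supremum over
$\theta$ is the quasi-Assouad dimension of L\"u and Xi (2016). Its modified
version is
\[
 \dimma E:=\sup_{0<\theta<1}\ \inf\Big\{\sup_{i\ge1}\dim_{\rm A}^\theta E_i:\
 E\subseteq\bigcup_{i=1}^\infty E_i\Big\}.
\]

Say that $E$ is \emph{$\delta$-sparse} if, for all large $n$,
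\begin{equation}\label{eq:sparse}
 N_n(E\cap P)\le2^{s(n-k)+\delta n}\qquad\text{whenever }P\in\cD_k,\ k\le n .
\end{equation}
Such a set lies in a $\delta$-sparse Borel set, namely the set of $x$ such
that $Q_n(x)$ meets $E$ for all $n$. Let $\cI_\delta$ be the family of
countable unions of $\delta$-sparse sets.

\begin{lemma}\label{lem:MA}
$\dimma E\le s$ if and only if $E\in\cI_\delta$ for every $\delta>0$.
\end{lemma}

\begin{proof}
If $k\le\theta n$, then $n\le(n-k)/(1-\theta)$. So every $\delta$-sparse set
has $\dim^\theta_{\rm A}\le s+\delta/(1-\theta)$, which gives sufficiency.

Conversely, choose $\theta$ with $N(1-\theta)\le\delta$. For $k>\theta n$,
\eqref{eq:sparse} follows from the trivial bound $2^{N(n-k)}$. Hence every set
with $\dim_{\rm A}^\theta<s+\delta/2$ is $\delta$-sparse.
\end{proof}

\subsection{The Potentials of Falconer and Howroyd}
For $\mu\in\cP(\R^N)$ define
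\begin{equation}\label{eq:phi}
 m_n(x):=\mu(Q_n(x)),\qquad
 \varphi_n(x):=\max_{0\le k\le n}2^{-s(n-k)}m_k(x).
\end{equation}
The potentials in \eqref{eq:F} increase with $r$, and grow by a factor of at
most $2^s$ when $r$ is doubled. It therefore suffices to consider $r=2^{-n}$
in \eqref{eq:Delta}.

\begin{lemma}\label{lem:compare}
Let $\mu\in\cP(\R^N)$. The following hold for $\mu$-a.e.\ $x$.
\begin{enumerate}
\item[(a)] $\mu(B(x,2^{-n}))\lq m_n(x)$, and $m_j(x)\lq2^{N(n-j)}m_n(x)$ for
$j\le n$. In particular $2^{-Nn}\lq m_n(x)$.
\item[(b)] $\varphi_n(x)\lq F^\mu_s(x,2^{-n})\lq\varphi_n(x)$.
\item[(c)] If $\mu$ has no atoms and $0<a<b$, then
\[
 F^\mu_{s,a}(x,2^{-n})\lq\sup_{j\ge0}2^{bj-s(n-j)^+}m_j(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Summing over cubes gives
\[
 \int\frac{\mu(B(x,2^{-n}))}{m_n(x)}\,\mu(dx)\le3^N,\qquad
 \int\frac{m_j}{m_n}\,d\mu\le2^{N(n-j)}.
\]
So (a) follows from Lemma \ref{lem:BC}. The first inequality in (b) comes from
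integrating over $Q_k(x)$ only.

For the rest, split the integral in \eqref{eq:F} into dyadic annuli about $x$:
\[
 F^\mu_{s,a}(x,2^{-n})\le2^{-sn}
 +K\sum_{j\ge0}2^{aj-s(n-j)^+}\mu(B(x,2^{-j})).
\]
This is valid for $a>0$ if $\mu\{x\}=0$. For $a=0$ it is always valid, and the
sum may be stopped at $j=n$. Now use $m_0(x)>0$ and the bound
$\mu(B(x,2^{-j}))\le C2^{\eta j}m_j(x)$ from (a). In the case of (c), take
$\eta<b-a$.
\end{proof}

As an illustration, let $D=[0,1]^N$ with $N>s$, and let $t<N$. Lemma
\ref{lem:compare} gives $F_s^\mu(x,2^{-n})\lq2^{(N-s)n}m_n(x)$ for every
$\mu$, while $F^\mu_{s,a}(x,2^{-n})\ge K2^{an}m_n(x)$. Hence
$\Delta_s(t;D)\ge(t-N+s)^+$, and Lebesgue measure shows that equality holds.
For linear Brownian motion the right side of \eqref{eq:formula} is thus
$(2t-1)^+$, in agreement with Kaufman's (1985) theorem on inverse images.

\section{Proof of Theorem \ref{th:fBM}}\label{sec:3}

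We realize $X$ on the Polish space $\Omega=C(\R^N,\R^d)$, with $\P$ completed.
Three properties of $X$ are needed. The first follows from the modulus of
continuity (Kahane, 1985, Chapter 18): almost surely, for each $J\in\cD_0$
there is a $\Lambda<\infty$ with
\begin{equation}\label{eq:mod}
 \operatorname{diam}X(Q)\le\Lambda(j+1)2^{-Hj}
 \qquad\text{for all }j\ge0,\ Q\in\cD_j,\ Q\subseteq J.
\end{equation}
The second is the Gaussian estimate behind Lemma 3.2 of Khoshnevisan and Xiao
(2008):
\begin{equation}\label{eq:two}
 \P\big\{|X(x)-X(y)|\le\sqrt d\,2^{-Hn}\big\}\le K\psi_s(2^n(x-y)).
\end{equation}
The third is strong local nondeterminism (Pitt, 1978, Lemma 7.1): with
$y_0:=0$ and a constant $c_0=c_0(N,H)>0$,
\begin{equation}\label{eq:SLND}
 \operatorname{Var}\big(X_1(x)\mid X_1(y_1),\dots,X_1(y_p)\big)
 \ge c_0\min_{0\le l\le p}|x-y_l|^{2H}.
\end{equation}

Let $\cC_n$ be the partition of $\R^d$ into half-open lattice cubes of side
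$2^{-Hn}$. We call these \emph{cells}. Given a continuous map $f$, the
\emph{fiber} $Z_n(x)$ is the preimage under $f$ of the cell of $\cC_n$ that
contains $f(x)$. Given also $\mu$ and $a$, set
\[
 U_n(x):=\int_{Z_n(x)}|x-y|^{-a}\,\mu(dy).
\]

Our first two lemmas are deterministic. The first is a dyadic form of the
pigeonhole argument by which Falconer and Howroyd (1997) and Xiao (1997) bound
the packing dimension of images from above.

\begin{lemma}\label{lem:holder}
If $f$ is $H$-regular and $\mu\in\cP(\R^N)$, then
$\varphi_n(x)\lq\mu(Z_n(x))$ for $\mu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
Let $k\le n$. Uniformly over the cubes $Q\in\cD_k$ of positive measure, the
number of cells of $\cC_n$ that meet $f(Q)$ is $\lq2^{s(n-k)}$. Therefore
\[
 \int\frac{m_k(x)}{\mu(Q_k(x)\cap Z_n(x))}\,\mu(dx)\lq2^{s(n-k)},
\]
and Lemma \ref{lem:BC} applies.
\end{proof}

The next lemma produces exceptional sets by keeping a random sample of fibers.
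The construction is modeled on the second moment method for percolation on
trees (Lyons, 1990) and on the limsup fractals of Khoshnevisan, Peres and Xiao
(2000).

\begin{lemma}\label{lem:sample}
Let $f$ be continuous, $a>0$, $\mu\in\cP_a(D)$ and $0<v<u$. Suppose that for
$\mu$-a.e.\ $x$,
\begin{equation}\label{eq:good}
 U_n(x)\le2^{vn}\mu(Z_n(x))
\end{equation}
for infinitely many $n$. Then there is a compact set $A\subseteq D$ with
$\dimh A\ge a$ and $\dimh f(A)\le u/H$.
\end{lemma}

\begin{proof}
For each $n$, only finitely many $C\in\cC_n$ have $\mu(f^{-1}C)>0$. On an
auxiliary probability space, attach to these cells independent Bernoulli
variables $\xi_{n,C}$ with means
\[
 p_{n,C}:=\min\big(1,\,2^{un}\mu(f^{-1}C)\big).
\]
Call $C$ \emph{kept} if $\xi_{n,C}=1$. Expectations in this proof refer to
these variables. Let $G_n$ be the set of $x$ that satisfy \eqref{eq:good} and
$\mu(Z_n(x))>0$. Fix a compact $T\subseteq D$ with $\mu(T)\ge1/2$.

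We choose integers $n_1\le n_1'<n_2\le n_2'<\cdots$, random functions $W_k$,
and nonrandom bounds $\beta_k\ge W_k$ inductively. First take $n_k$ so large
that
\begin{equation}\label{eq:nk}
 (\beta_1\cdots\beta_{k-1})^2\,2^{-(u-v)n_k}\le2^{-k}.
\end{equation}
Then take $n_k'$ so large that $G^k:=\bigcup_{n_k\le n\le n_k'}G_n$ has measure
at least $1-2^{-k-2}$. For $x\in G^k$, let $n(x)$ be the least
$n\in[n_k,n_k']$ with $x\in G_n$, and let $C\in\cC_{n(x)}$ contain $f(x)$. Put
$W_k(x):=\xi_{n(x),C}/p_{n(x),C}$. Put $W_k:=0$ off $G^k$. Only finitely many
cells are involved, so a finite bound $\beta_k$ exists.

The $W_k$ are independent, and $\E W_k=\I_{G^k}$. For $x\in G^k$,
\[
 \E[W_k(x)W_k(y)]\le1+
 \frac{2^{-un(x)}}{\mu(Z_{n(x)}(x))}\,\I\{y\in Z_{n(x)}(x)\},
\]
because $W_k(x)$ and $W_k(y)$ are independent unless they use the same
Bernoulli variable. Let $\nu_k:=\I_TW_1\cdots W_k\,\mu$. Then
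$\E\nu_k(T)\ge1/4$. By the last display, \eqref{eq:good} and \eqref{eq:nk},
\[
 \E I_a(\nu_k)\le\E I_a(\nu_{k-1})+2^{-k}.
\]
Hence $\E I_a(\nu_k)\le I_a(\mu)+1$ for all $k$.

Let $L_k$ be the union of the closures of the kept cells with
$n\in[n_k,n_k']$. The compact set
$T_k:=T\cap f^{-1}(L_1\cap\dots\cap L_k)$ carries $\nu_k$. By the
Cauchy--Schwarz inequality, with $0/0:=0$,
\[
 \E\,\mathrm{Cap}_a(T_k)\ge\E\Big[\frac{\nu_k(T)^2}{I_a(\nu_k)}\Big]
 \ge\frac1{16(I_a(\mu)+1)}.
\]
The capacities are bounded and decrease to that of $A:=\bigcap_kT_k$. So
$\dimh A\ge a$ with positive probability.

The expected number of kept cells in $\cC_n$ is at most $2^{un}$. Thus, almost
surely, the sum of $(\operatorname{diam}C)^{u'/H}$ over all kept cells is
finite for every $u'>u$. Since $f(A)\subseteq L_k$ for all $k$, it follows
that $\dimh f(A)\le u/H$ almost surely.
\end{proof}

For the opposite bound we must control all fibers of $X$ at once. The moment
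argument below goes back to Kaufman (1969) and Monrad and Pitt (1987); Balka
and Peres (2017) use an estimate of the same kind. Let $x_Q$ denote the center
of $Q$.

\begin{lemma}\label{lem:fiber}
Fix $J\in\cD_0$ and $j\ge0$. Suppose that the cubes $Q\in\cD_j$ in $J$ carry
nonrandom weights $w_Q\ge0$ with
\begin{equation}\label{eq:KT}
 \sum_{Q\subseteq P}w_Q\le2^{s(j-k)}\qquad\text{for all }P\in\cD_k,\ 0\le k\le j.
\end{equation}
Let $M:=\max_{C\in\cC_j}\sum_Qw_Q\I\{X(x_Q)\in C\}$. Then $\E M\le K(j+1)^2$,
where $K$ depends only on $N$, $d$ and $H$.
\end{lemma}

\begin{proof}
Let $y\in\R^N$. For $0\le k\le j$, the cubes with $|x_Q-y|\le2^{-k}$ have total
weight at most $3^N2^{s(j-k)}$. The weight of all cubes is at most $2^{sj}$.
Summing over annuli, we get
\begin{equation}\label{eq:sumpsi}
 \sum_Qw_Q\,\psi_s(2^j(x_Q-y))\le K(j+1).
\end{equation}
For an integer $p\ge1$,
\[
 \E M^p\le\sum_{Q_1,\dots,Q_p}w_{Q_1}\cdots w_{Q_p}\,
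 \P\{X(y_1),\dots,X(y_p)\text{ lie in one cell of }\cC_j\},
\]
where $y_i:=x_{Q_i}$. Given $X(y_1),\dots,X(y_{i-1})$, the coordinates of
$X(y_i)$ are independent and Gaussian. By \eqref{eq:SLND}, the conditional
probability that $X(y_i)$ falls in the cell of $X(y_1)$ is at most
$K\sum_{l=0}^{i-1}\psi_s(2^j(y_i-y_l))$. Sum successively over
$Q_p,\dots,Q_2$ using \eqref{eq:sumpsi}, and then over $Q_1$. This gives
\[
 \E M^p\le2^{sj}\big(Kp(j+1)\big)^{p-1}.
\]
Take $p=j+1$ and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fBM}]
Write $L(t)$ for the left side of \eqref{eq:formula}. Both $L$ and
$\Delta_s(\cdot\,;D)$ are nondecreasing and right-continuous, so it is enough
to treat one $t$ at a time. Fibers are now taken with respect to $f=X$.

\emph{The upper bound for $L(t)$.} Let $v$, $a>t$ and $\mu\in\cP_a(D)$ satisfy
\eqref{eq:Delta}. By \eqref{eq:two},
\[
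 \E U_n(x)\le KF^\mu_{s,a}(x,2^{-n}),
\]
and the right side is positive and finite for $\mu$-a.e.\ $x$. Apply Lemma
\ref{lem:BC} under $\P\times\mu$. Almost surely,
$U_n(x)\lq F^\mu_{s,a}(x,2^{-n})$ for $\mu$-a.e.\ $x$. Together with
\eqref{eq:Delta} and Lemmas \ref{lem:compare}(b) and \ref{lem:holder}, this
shows that almost surely, for $\mu$-a.e.\ $x$,
\[
 U_n(x)\lq2^{vn}\mu(Z_n(x))\qquad\text{along an infinite set of }n.
\]
Thus \eqref{eq:good} holds infinitely often with any exponent larger than $v$.
Lemma \ref{lem:sample} gives $L(t)\le v/H$ a.s. Letting $v$ decrease to
$\Delta_s(t;D)$ along a sequence proves the upper bound.

\emph{The lower bound for $L(t)$.} Suppose that $v>0$ and that
$\{L(t)<v/H\}$ is not a null set. We show in three steps that
$\Delta_s(t;D)\le v$, which will finish the proof.

\emph{Step 1: a nonrandom measure.} Consider a path with $L(t)<v/H$ for which
\eqref{eq:mod} holds. There is a Borel set $G\subseteq\R^d$ with
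$\dimh G<v/H$ and $\dimh(D\cap X^{-1}G)>t$. By Frostman's lemma there are
$J\in\cD_0$, a rational $b>t$, an integer $\Lambda$ for which \eqref{eq:mod}
holds, and a probability measure $\nu$ on $X^{-1}G$ such that
\begin{equation}\label{eq:nu1}
 \nu(D\cap J)=1,\qquad\nu(Q)\le\Lambda\ell(Q)^b\quad\text{for all dyadic }Q.
\end{equation}
Put $Y_n:=\{x:\nu(Z_n(x))\ge2^{-vn}\}$. Then
\begin{equation}\label{eq:nu2}
 \nu\big(\limsup_nY_n\big)=1.
\end{equation}
Indeed, otherwise some $n_0$ and some set $G'\subseteq G$ of positive
$\nu\circ X^{-1}$-measure would have the property that, for $n\ge n_0$, each
cell of $\cC_n$ meeting $G'$ has measure less than $2^{-vn}$. The mass
distribution principle would then give $\dimh G\ge v/H$.

There are countably many triples $(J,b,\Lambda)$. So for one of them, which we
fix, the set $\Omega_0$ of paths that satisfy \eqref{eq:mod} and admit a $\nu$
with \eqref{eq:nu1} and \eqref{eq:nu2} is not null. The set of such pairs
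$(\omega,\nu)$ is analytic in $\Omega\times\cP(\overline J)$. In fact, the
condition $\nu(D\cap J)=1$ is analytic (Kechris, 1995, Theorem 29.26), and the
other conditions are Borel. By the Jankov--von Neumann theorem (Kechris, 1995,
Theorem 18.1), $\Omega_0$ is measurable and $\nu$ can be chosen as a
measurable function of $\omega\in\Omega_0$.

Let $\P_0$ and $\E_0$ denote probability and expectation given $\Omega_0$, and
define
\[
 \mu:=\E_0\,\nu,\qquad\mu_n:=\E_0\,\nu(\,\cdot\cap Y_n).
\]
Then $\mu$ satisfies \eqref{eq:nu1}. Hence $\mu\in\cP_a(D)$ for $a\in(t,b)$.
The functions $m_n$ and $\varphi_n$ below refer to this $\mu$.

\emph{Step 2: choice of scales.} Write $\mu_n=h_n\mu$. By \eqref{eq:nu2},
$\sum_{n\ge n_0}\mu_n\ge\mu$ for every $n_0$. Therefore $\sum_nh_n=\infty$
$\mu$-a.e. For $n\ge1$, let $E_n$ be the union of all dyadic cubes $Q$ with
$\mu_n(Q)<n^{-2}\mu(Q)$. Summing over the maximal such cubes gives
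$\mu_n(E_n)\le n^{-2}$. So $\sum_nh_n\I_{E_n}<\infty$ $\mu$-a.e., and
$\mu$-a.e.\ $x$ lies outside infinitely many $E_n$.

For $j\le n$, put $q_{n,j}(x):=\P_0\{\nu(Q_j(x)\cap Y_n)>0\}$. If
$x\notin E_n$, then \eqref{eq:nu1} gives
\begin{equation}\label{eq:mj}
 m_j(x)\le n^2\mu_n(Q_j(x))\le n^2\Lambda2^{-bj}\,q_{n,\,j\wedge n}(x)
 \qquad\text{for all }j\ge0.
\end{equation}

\emph{Step 3: counting fibers.} Fix $j\le n$. For $Q\in\cD_j$ let
$w_Q:=\mu(Q)/\varphi_j(x_Q)$, with $w_Q:=0$ if $\mu(Q)=0$. If
$Q\subseteq P\in\cD_k$, then $\varphi_j(x_Q)\ge2^{-s(j-k)}\mu(P)$. So these
weights satisfy \eqref{eq:KT}.

The set $X(Y_n)$ lies in at most $2^{vn}$ cells of $\cC_n$. By \eqref{eq:mod},
the points $X(x_Q)$, for those $Q\subseteq J$ that meet $Y_n$, lie in at most
$K(j+1)^d2^{vn}$ cells of $\cC_j$. Lemma \ref{lem:fiber} now yields
\[
 \int\frac{q_{n,j}}{\varphi_j}\,d\mu
 =\E_0\sum_Qw_Q\I\{\nu(Q\cap Y_n)>0\}
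 \le K(j+1)^d2^{vn}\frac{\E M}{\P(\Omega_0)}\lq2^{vn}.
\]
By Lemma \ref{lem:BC} and \eqref{eq:phi}, for $\mu$-a.e.\ $x$,
\[
 q_{n,j}(x)\lq2^{vn}\varphi_j(x)\le2^{vn}2^{s(n-j)}\varphi_n(x).
\]
Insert this in \eqref{eq:mj}. Along the infinitely many $n$ with
$x\notin E_n$,
\[
 \sup_{j\ge0}2^{bj-s(n-j)^+}m_j(x)\lq2^{vn}\varphi_n(x).
\]
By Lemma \ref{lem:compare}(b) and (c), \eqref{eq:Delta} holds for $a\in(t,b)$
and every exponent larger than $v$. Hence $\Delta_s(t;D)\le v$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:4}

The main task is to construct a measure from the failure of (iii). It must
have positive dimension, and it must also spread faster than an
$s$-dimensional measure over infinitely many ranges of scales. We achieve both
by working with Hausdorff content modulo sparse sets.

Fix $J\in\cD_0$, $\eps\in(0,s)$ and $\delta\in(0,1)$. For $B\subseteq J$, let
$h(B)$ be the infimum of $\sum\ell(Q)^\eps$ over all covers of $B$ by dyadic
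subcubes of $J$. Define
\[
 c(B):=\inf\{h(B\setminus E):\ E\in\cI_{2\delta}\}.
\]
The infimum is attained, since $\cI_{2\delta}$ is closed under countable
unions. Hence $c(B)=0$ exactly when $B$ is covered by a member of
$\cI_{2\delta}$ and an $\mathcal H^\eps$-null set. The function $c$ is
monotone and countably subadditive, and $c(Q)\le\ell(Q)^\eps$.

For $h$, the following lemma is classical; see Davies (1970).

\begin{lemma}\label{lem:incr}
If $B_1\subseteq B_2\subseteq\cdots\subseteq J$, then
$c(\bigcup_iB_i)=\lim_ic(B_i)$.
\end{lemma}

\begin{proof}
A single $E$ attains the infimum for all the $B_i$, so it suffices to prove
the claim for $h$. Call $\sum\ell(Q)^\eps$ the cost of a family of cubes.
Choose disjoint covers $\mathscr U_i$ of $B_i$ of cost at most
$h(B_i)+\eta2^{-i}$. Let $\mathscr V_i$ consist of the maximal cubes of
$\mathscr U_1\cup\dots\cup\mathscr U_i$.

When $\mathscr V_i$ and $\mathscr U_{i+1}$ are merged to form
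$\mathscr V_{i+1}$, the discarded cubes, including duplicates, cover $B_i$.
They therefore cost at least $h(B_i)$. By induction, $\mathscr V_i$ costs at
most $h(B_i)+\eta(1-2^{-i})$. The maximal cubes of $\bigcup_i\mathscr U_i$
cover $\bigcup_iB_i$, and any finitely many of them belong to a common
$\mathscr V_i$. Hence $h(\bigcup_iB_i)\le\lim_ih(B_i)+\eta$, for every
$\eta>0$.
\end{proof}

The next lemma is the inductive step of the construction.

\begin{lemma}\label{lem:step}
Let $R_0\subseteq J$ be a dyadic cube, $B\subseteq R_0$, and $0<w<c(B)$. There
are a finite family $\cR$ of disjoint proper dyadic subcubes of $R_0$, and
weights $w_R>0$ with sum $w$, with the following properties. Here
$w(P):=\sum_{R\subseteq P}w_R$.
\begin{enumerate}
\item[(a)] $w_R<c(B\cap R)$ for all $R\in\cR$.
\item[(b)] $w(P)\le(1-2^{\eps-s})^{-1}\ell(P)^\eps$ for all dyadic
$P\subseteq R_0$.
\item[(c)] Each $R\in\cR\cap\cD_n$ lies in some $P\in\cD_k$, $k\le n$, with
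$w_R\le2^{-s(n-k)-\delta n}w(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\lambda>1$ with $\lambda w<c(B)$. Call a cube $R\subsetneq R_0$ of
level $n$ \emph{heavy} if $c(B\cap R)\ge2^{-(N+1)n}$. Its \emph{type} is then
the integer $i\ge0$ with $\lambda^{-i-1}<c(B\cap R)\le\lambda^{-i}$. There are
at most $Kn$ types at level $n$. Since $\sum_n2^{Nn}2^{-(N+1)n}<\infty$, the
points of $B$ that lie in infinitely many non-heavy cubes form a $c$-null set.

\emph{Forming groups.} We go through the levels $n$ in increasing order. At
any moment, a heavy cube is \emph{free} if it is not contained in a cube that
has already been put in a group. Suppose that, for some type, a cube
$P\in\cD_k$ with $k\le n$ contains at least $2^{s(n-k)+\delta n}$ free cubes of
level $n$ and of that type. Choose such a $P$ with $k$ maximal. Put those free
cubes in a new \emph{group} $\mathscr G$, and call $P$ its \emph{root}. Repeat
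as long as possible, and then pass to level $n+1$.

All grouped cubes are pairwise disjoint. The maximality of $k$ implies that
the root lies in $R_0$, and that for every $P'\in\cD_j$ with $j>k$,
\begin{equation}\label{eq:group}
 \#\{R\in\mathscr G:R\subseteq P'\}\le2^{s(n-j)+\delta n}
 \le2^{-s(j-k)}\,\#\mathscr G.
\end{equation}

Let $V$ be the union of all grouped cubes. For large $n_1$, consider the set
of $x\in B\setminus V$ such that $Q_n(x)$ is heavy for all $n\ge n_1$. For
such $x$ and $n$, the cube $Q_n(x)$ is still free when level $n$ is finished.
So this set meets at most $Kn2^{s(n-k)+\delta n}$ cubes of level $n$ in any
$P\in\cD_k$, and hence is $2\delta$-sparse. It follows that
$c(B\setminus V)=0$, and so $c(B\cap V)=c(B)>\lambda w$. By Lemma
\ref{lem:incr}, there are finitely many groups whose cubes have a union $V'$
with $c(B\cap V')>\lambda w$. Let $\cR$ be the family of these cubes.

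\emph{A preliminary distribution of mass.} Put $\kappa(R):=c(B\cap R)$ for
$R\in\cR$. If $P\subseteq R_0$ strictly contains a member of $\cR$, put
\[
 \kappa(P):=\min\Big(\ell(P)^\eps,\ \sum\kappa(P')\Big),
\]
where the sum is over the children $P'$ of $P$ that contain a member of $\cR$.
Induction gives $\kappa(P)\ge c(B\cap V'\cap P)$, and thus
$\kappa(R_0)>\lambda w$.

Give $R_0$ the mass $w$, and pass mass from cubes to their children in
proportion to $\kappa$ until $\cR$ is reached. Each cube $P$ along the way
receives a positive mass $w'(P)$ with
\begin{equation}\label{eq:flow}
 w'(P)<\kappa(P)/\lambda\le\ell(P)^\eps .
\end{equation}

\emph{Averaging within groups.} Let $w_R$ be the average of $w'$ over the
group of $R$. This preserves the mass of each group. If the group has type
$i$, then \eqref{eq:flow} gives $w_R<\lambda^{-i-1}<c(B\cap R)$, which is (a).
Property (c) holds with $P$ the root of the group.

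For (b), let $P\in\cD_j$ contain a member of $\cR$; otherwise $w(P)=0$. The
groups with root inside $P$ contribute at most $w'(P)\le2^{-\eps j}$ to
$w(P)$. The groups whose root is the ancestor of $P$ at level $k<j$ have total
mass at most $2^{-\eps k}$, by \eqref{eq:flow}. By \eqref{eq:group}, at most a
fraction $2^{-s(j-k)}$ of this mass lies in $P$. Therefore
\[
 w(P)\le\sum_{k\le j}2^{-s(j-k)}2^{-\eps k}
 \le(1-2^{\eps-s})^{-1}2^{-\eps j}.\qedhere
\]
\end{proof}

We now iterate. The device that keeps the limit inside $D$ is taken from the
proof of Choquet's capacitability theorem.

\begin{proposition}\label{pr:select}
Suppose that $D$ is analytic and that {\rm(iii)} fails. Then there are
$\eps>0$, $\delta\in(0,1)$ and $\mu\in\cP(D)$ such that
$\mu(B(x,r))\le Kr^\eps$ for all $x$ and $r$, and such that for
$\mu$-a.e.\ $x$,
\begin{equation}\label{eq:burst}
 m_n(x)\le2^{-\delta n}\varphi_n(x)\qquad\text{for infinitely many }n.
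\end{equation}
\end{proposition}

\begin{proof}
Suppose that for all $i,j\ge1$ there were an $\mathcal H^{1/i}$-null set
$S_{ij}$ with $D\setminus S_{ij}\in\cI_{1/j}$. Then
$D_0:=D\cap\bigcup_j\bigcap_iS_{ij}$ would have dimension zero. Also
$D\setminus D_0\subseteq\bigcup_i(D\setminus S_{ij})\in\cI_{1/j}$ for each
$j$. By Lemma \ref{lem:MA}, (iii) would hold.

So there are $\eps$ and $\delta$ such that $D$ is not covered by an
$\mathcal H^\eps$-null set and a member of $\cI_{2\delta}$. This persists when
$\eps$ and $\delta$ are decreased, so we may assume that $\eps<s$ and
$\delta<1$. Replacing $D$ by its intersection with a suitable $J\in\cD_0$, we
have $D\subseteq J$ and $c(D)>0$.

The Borel injection $x\mapsto(Q_n(x))_{n\ge0}$ identifies $J$ with a Borel
subset of the compact space $\Sigma$ of nested sequences of dyadic subcubes of
$J$, one from each level. Cubes correspond to cylinders, and $D$ is analytic
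in $\Sigma$. Thus $D=g(\mathbf N^{\mathbf N})$ for some continuous
$g:\mathbf N^{\mathbf N}\to\Sigma$. For integers $\sigma_1,\sigma_2,\dots$ to
be chosen, let
\[
 D^i:=g\{\alpha:\ \alpha_l\le\sigma_l\text{ for all }l\le i\},\qquad D^0:=D.
\]

Start with $\cR_0:=\{J\}$ and a weight $w_J\in(0,c(D))$. Suppose that we have
a finite family $\cR_i$ with $0<w_R<c(D^i\cap R)$ for all $R\in\cR_i$. As
$\sigma_{i+1}\to\infty$, the set $D^{i+1}$ increases to $D^i$. By Lemma
\ref{lem:incr} we can choose $\sigma_{i+1}$ so that $w_R<c(D^{i+1}\cap R)$ for
all $R\in\cR_i$. Apply Lemma \ref{lem:step} in each such $R$, with
$B=D^{i+1}\cap R$ and $w=w_R$. Let $\cR_{i+1}$ consist of all the resulting
cubes. By (a), the induction continues.

The weights are consistent, and the levels tend to infinity. So they define a
measure $\mu$ on $\Sigma$ with $\mu(R)=w_R$, carried by the set of points that
lie in a cylinder of every $\cR_i$. Each such point is a limit of points
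$g(\alpha^i)$ with $\alpha^i_l\le\sigma_l$ for $l\le i$. A subsequence of
$(\alpha^i)$ converges coordinatewise, so the point belongs to $D$. Hence
$\mu$ is a measure on $D$.

Given a dyadic cube $P\subseteq J$, let $i$ be maximal such that $P$ lies in a
cube of $\cR_i$. Then $\mu(P)$ is the total weight of the cubes of $\cR_{i+1}$
inside $P$. So (b) gives $\mu(P)\le K\ell(P)^\eps$, and the bound for balls
follows. If $x\in R\in\cR_i\cap\cD_n$ with $i\ge1$, then (c) gives
$m_n(x)\le2^{-\delta n}\varphi_n(x)$. It remains only to normalize $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $X$ is almost surely $H$-regular, (i) implies (ii).

Next suppose that (iii) fails, and let $f$ be $H$-regular. We prove the last
assertion of the theorem, which also shows that (ii) implies (iii). Take
$\eps$, $\delta$ and $\mu$ from Proposition \ref{pr:select}, and put
\[
 \theta:=\frac\delta{2N},\qquad a:=\eps\theta .
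\]
Then $\mu\in\cP_a(D)$. For any Borel set $S$, splitting the integral at
distance $\mu(S)^{1/\eps}$ from $x$ gives
\begin{equation}\label{eq:rearr}
 \int_S|x-y|^{-a}\,\mu(dy)\le K\mu(S)^{1-\theta}.
\end{equation}

Let $x$ satisfy \eqref{eq:burst} and the conclusions of Lemmas
\ref{lem:compare} and \ref{lem:holder}. Restrict $n$ to the infinite set in
\eqref{eq:burst}, and put $l:=\lfloor(1-\theta)n\rfloor$ and
$S:=B(x,2^{-l})$. Lemma \ref{lem:compare}(a) gives
\[
 \mu(S)\lq m_l(x)\lq2^{\delta n/2}m_n(x),\qquad
 m_n(x)^{-\theta}\lq2^{\delta n/2}.
\]
By \eqref{eq:rearr}, \eqref{eq:burst} and Lemma \ref{lem:holder},
\[
 \int_S|x-y|^{-a}\,\mu(dy)\lq2^{\delta n}m_n(x)\le\varphi_n(x)\lq\mu(Z_n(x)).
\]
Outside $S$ the integrand is at most $2^{al}$. Consequently
\[
 U_n(x)\lq2^{a(1-\theta)n}\mu(Z_n(x)).
\]
Apply Lemma \ref{lem:sample} with $a(1-\theta)<v<u<a$. We obtain a compact
$A\subseteq D$ with $\dimh f(A)\le u/H<\dimh A/H$, as required.

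Now assume (iii), and let $\mu\in\cP_a(D)$ with $a>0$. The set $D_0$ lies in a
Borel set of dimension zero, and so is $\mu$-null. By Lemma \ref{lem:MA}, for
each $\delta>0$ the measure $\mu$ is carried by countably many $\delta$-sparse
Borel sets $E$. For each of them, and for $k\le n$,
\[
 \int_E\frac{m_k}{m_n}\,d\mu\le\sum_{P\in\cD_k}\mu(P)\,N_n(E\cap P)
 \lq2^{s(n-k)+\delta n}.
\]
Lemma \ref{lem:BC} gives $\varphi_n(x)\lq2^{\delta n}m_n(x)$ for
$\mu$-a.e.\ $x$. As $\delta$ is arbitrary, Lemma \ref{lem:compare}(b) yields
\[
 F^\mu_s(x,2^{-n})\lq m_n(x)\le\mu\big(B(x,\sqrt N\,2^{-n})\big).
\]
Since always $F_s^\mu(x,r)\ge\mu(B(x,r))$, this proves (iv).

Finally assume (iv), and let $a>t\ge0$ and $\mu\in\cP_a(D)$. We have
$F^\mu_{s,a}(x,r)\ge r^{-a}\mu(B(x,r))$. So for $\mu$-a.e.\ $x$ the ratio
$F^\mu_{s,a}/F^\mu_s$ is at least $r^{-a+o(1)}$, and \eqref{eq:Delta} forces
$v\ge a$. Hence $\Delta_s(t;D)\ge t$ for all $t$. By Theorem \ref{th:fBM},
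almost surely $\dimh X(A)\ge\dimh A/H$ for all $A\subseteq D$. The reverse
inequality holds for every $H$-regular map, and (i) follows.
\end{proof}

\end{document}
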